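\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\frakA}{\mathfrak A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
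\newcommand{\sbvek}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\spvek}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title[Port-Hamiltonian system nodes]{Port-Hamiltonian system nodes -- an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of {\sc Philipp}, {\sc Reis} and {\sc Schaller} \cite{PRS23} on infinite-dimensional port-Hamiltonian systems: a port-Hamiltonian system node is a system node, its semigroup is contractive, its transfer function has nonnegative real part, and its trajectories obey an energy balance. Besides a pointwise power balance, the proof uses only the Riesz representation theorem, the Neumann series and exponentials of bounded operators. As a complement, we show that the energy dissipated along a generalized trajectory has a density, which is given by the usual formula at almost every time at which that formula makes sense.
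\end{abstract}

\maketitle

\section{Introduction}

A port-Hamiltonian model describes how a physical system stores energy, how it loses energy, and how it exchanges energy with its surroundings. In the linear finite-dimensional case \cite{BMXZ18}, such a model can be written as
\begin{equation}\label{eq:fin}
\spvek{\dot x(t)}{-y(t)}=M\spvek{Hx(t)}{u(t)},
\end{equation}
where the Hermitian matrix $H$ determines the energy $\frac12x^*Hx$, and $M+M^*$ is negative semi-definite. Taking the inner product with $\spvek{Hx}{u}$ gives the {\em power balance}
\begin{equation}\label{eq:powerfin}
\Re\,(Hx)^*\dot x=\Re\,u^*y+\Re\,\spvek{Hx}{u}^*M\spvek{Hx}{u}\le\Re\,u^*y.
\end{equation}

Hyperbolic partial differential equations with this structure are treated by {\sc Jacob} and {\sc Zwart} \cite{JZ12} in one spatial variable, and by {\sc Skrepek} \cite{Skr21} in several. A general framework was set up by {\sc Philipp}, {\sc Reis} and {\sc Schaller} \cite{PRS23} on the basis of the system nodes of {\sc Staffans} \cite{Sta05}. There, $H$ comes from a closed positive form which need be neither bounded nor coercive, and $M$ is a possibly unbounded operator, called a dissipation node. Their main theorem \cite[Thm.~3.11]{PRS23} says that \eqref{eq:fin} then defines a system node with a contractive semigroup, a transfer function with nonnegative real part, and an energy balance. Throughout, numbers and comparisons refer to the arXiv version of \cite{PRS23} from February 2023.

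We reprove this theorem under the same hypotheses. The argument is shorter in three places.
\begin{enumerate}[(1)]
\item In \cite[Prop.~2.17]{PRS23}, the extension of $H$ to the energetic space is identified with the Riesz map by means of the square root $H^{1/2}$, two isometric extensions of it, and the duality theory of quasi Gelfand triples \cite{Skr21}. Here one application of the Riesz representation theorem gives both the identification and the duality.
\item In \cite[Props.~2.13, 3.5, 3.6 and 3.8]{PRS23}, the node property and the semigroup are reached through results on maximal dissipative relations \cite{BHS20}, a maximality lemma from \cite{Sta02}, and the Lumer--Phillips theorem. Here neither maximality nor adjoints occur. What remains of semigroup theory is one lemma, which we prove in full.
\item In \cite{PRS23}, the transfer function is estimated by a calculation with extrapolated operators. Here we solve one stationary equation in the state space and insert the solution into the power balance.
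\end{enumerate}

The individual devices are classical, and our contribution is to show that they suffice. Lemma~\ref{lem:gen} is the Hilbert space case of the theorem of {\sc Lumer} and {\sc Phillips} \cite{LP61}, and its proof is the approximation argument of {\sc Yosida} \cite{Yos48}. The density argument in Lemma~\ref{lem:riesz} is familiar from the first representation theorem for forms \cite[Thm.~VI.2.1]{Kat80}. The description of transfer functions by exponential solutions is taken from {\sc Zwart} \cite{Zwa04}, see also \cite[Chap.~12]{JZ12}. The energy balance is obtained by integrating the power balance, as in \cite{PRS23} and, before that, in \cite[Thm.~4.2]{Sta02}. The latter result and the more recent dissipation theory of {\sc Reis} \cite{Rei25} start from a given system node, whereas here the node property is part of the assertion.

Section~\ref{sec:prelim} contains the definitions and the two lemmas, and Section~\ref{sec:main} contains the theorem and its proof. Along a generalized trajectory, the dissipation term in the energy balance has to be understood as a limit. Section~\ref{sec:rate}, which is not used in the proof, shows that this limit is a genuine integral and identifies the integrand.

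\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Notation}
All Hilbert spaces are complex, and inner products are linear in the first argument. The anti-dual $\calZ^*$ of a Hilbert space $\calZ$ consists of the bounded antilinear functionals on $\calZ$. We write $\ip{z'}{z}_{\calZ^*,\calZ}=z'(z)$, and $\ip{z}{z'}_{\calZ,\calZ^*}$ for the complex conjugate of this number. The Riesz map $\calR_\calZ:\calZ\to\calZ^*$, $z\mapsto\ip{z}{\cdot}_\calZ$, is a linear isometric isomorphism. We write $\C_+$ for the open right half-plane, $\rho(A)$ for the resolvent set of $A$, and $s-A$ for $sI-A$. A {\em contractive semigroup} is a strongly continuous semigroup of operators of norm at most one.

\subsection{System nodes}
Let $\calZ$, $\calU$, $\calY$ be Hilbert spaces, and let
\[
S=\sbvek{A\&B}{C\&D}:\calZ\times\calU\supset\dom S\to\calZ\times\calY
\]
be linear, where both components $A\&B$ and $C\&D$ have the domain $\dom S$. The {\em main operator} of $S$ is given by $Ax=A\&B\spvek x0$ for all $x$ with $\spvek x0\in\dom S$.

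\begin{defn}[System node]\label{def:node}
We call $S$ a {\em system node} on $(\calY,\calZ,\calU)$ if
\begin{enumerate}[(a)]
\item\label{node1} $S$ and $A\&B$ are closed;
\item\label{node2} each $u\in\calU$ is the second component of an element of $\dom S$;
\item\label{node3} $A$ is densely defined, $\rho(A)\neq\emptyset$, and $A$ generates a strongly continuous semigroup on $\calZ$.
\end{enumerate}
\end{defn}

\begin{defn}[Trajectories]
A {\em classical trajectory} of a system node $S$ on $[0,T]$ is a triple $(y,x,u)$ in $C([0,T];\calY)\times C^1([0,T];\calZ)\times C([0,T];\calU)$ with
\[
\spvek{x(t)}{u(t)}\in\dom S\quad\text{and}\quad\spvek{\dot x(t)}{y(t)}=S\spvek{x(t)}{u(t)}\qquad\text{for all }t\in[0,T].
\]
Limits of classical trajectories in $L^2([0,T];\calY)\times C([0,T];\calZ)\times L^2([0,T];\calU)$ are called {\em generalized trajectories}.
\end{defn}

The {\em transfer function} of a system node is customarily defined for $s\in\rho(A)$ by
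\[
\calG(s)u=C\&D\spvek{(s-A_{-1})^{-1}Bu}{u},
\]
where $[A_{-1}\ B]$ is the extension of $A\&B$ to $\calZ\times\calU$ with values in the extrapolation space \cite[Sec.~4.7]{Sta05}. If $A\&B\spvek xu=sx$, then $(s-A_{-1})x=Bu$. The definition therefore gives, for $s\in\rho(A)$,
\begin{equation}\label{eq:tf}
S\spvek xu=\spvek{sx}{y}\quad\Longrightarrow\quad y=\calG(s)u.
\end{equation}
This is all we shall use about $\calG$.

\subsection{Dissipative operators}
A linear operator $A:\calZ\supset\dom A\to\calZ$ is {\em dissipative} if $\Re\ip{Ax}{x}\le0$ for all $x\in\dom A$. For operators from $\calZ$ to $\calZ^*$, the duality product takes the place of the inner product.

\begin{lem}[Generation]\label{lem:gen}
Let $A:\calZ\supset\dom A\to\calZ$ be closed and dissipative, and let $\lambda-A$ have dense range for some $\lambda\in\C_+$. Then $\C_+\subset\rho(A)$, and $A$ is densely defined and generates a contractive semigroup.
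\end{lem}
\begin{proof}
{\em Step~1: The resolvent.} For $s\in\C_+$ and $x\in\dom A$, we have
\begin{equation}\label{eq:apriori}
\Re s\,\|x\|^2\le\Re\ip{(s-A)x}{x}\le\|(s-A)x\|\,\|x\|.
\end{equation}
Since $A$ is closed, $\lambda-A$ thus has closed range, and $\lambda\in\rho(A)$. For any $s\in\rho(A)\cap\C_+$, \eqref{eq:apriori} gives $\|(s-A)^{-1}\|\le1/\Re s$, so that, by the Neumann series, $\rho(A)$ contains the open disc of radius $\Re s$ around $s$. Hence $\rho(A)\cap\C_+$ is open and closed in $\C_+$, and therefore equal to $\C_+$. If a vector $(1-A)x$ is orthogonal to $\dom A$, then $x=0$ by \eqref{eq:apriori}. As $1-A$ is onto, $\dom A$ is dense.

{\em Step~2: The semigroup.} For $n\in\N$, consider the commuting contractions $J_n=n(n-A)^{-1}$, and set $A_n=n(J_n-I)$. For $x\in\dom A$ we have $A_nx=J_nAx$, and thus $\|J_nx-x\|\le\|Ax\|/n$. By density, $J_n\to I$ strongly, whence $A_nx\to Ax$ for $x\in\dom A$. For $t\ge0$, we further have $\|e^{tA_n}\|\le e^{-nt}e^{nt\|J_n\|}\le1$ and
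\[
\|e^{tA_n}x-e^{tA_m}x\|=\Big\|\int_0^te^{\tau A_n}e^{(t-\tau)A_m}(A_n-A_m)x\dd\tau\Big\|\le t\,\|A_nx-A_mx\|.
\]
So $\frakA(t)x:=\lim_{n}e^{tA_n}x$ exists locally uniformly in $t\ge0$, first for $x\in\dom A$ and then, by density, for all $x$. As such a limit of contractive semigroups, $\frakA(\cdot)$ is a contractive semigroup. Letting $n\to\infty$ in $e^{tA_n}x-x=\int_0^te^{\tau A_n}A_nx\dd\tau$ for $x\in\dom A$ shows that its generator $A'$ extends $A$. Moreover, $A'$ is dissipative, because $\Re\ip{\frakA(t)x-x}{x}\le0$. Thus $1-A'$ is an injective extension of the surjective operator $1-A$, which forces $A'=A$.
\end{proof}

\subsection{Positive sesquilinear forms and the energetic space}\label{sec:forms}
Let $h$ be a sesquilinear form on a dense subspace $\dom h$ of a Hilbert space $\calX$. We assume that $h$ is {\em positive}, i.e., $h(x,x)>0$ for $x\ne0$, and {\em closed}, i.e., $\dom h$ is complete for the inner product $h(\cdot,\cdot)+\ip\cdot\cdot_\calX$. The {\em energetic space} $\calX_h$ is the completion of $\dom h$ for the inner product $h$. The {\em Hamiltonian} is $\calH(x)=\frac12\|x\|_{\calX_h}^2$, $x\in\calX_h$.

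The {\em operator $H$ associated with $h$} is defined for $x\in\dom h$ and $w\in\calX$ by
\begin{equation}\label{eq:H}
x\in\dom H\ \text{ and }\ Hx=w\quad:\Longleftrightarrow\quad h(x,v)=\ip wv_\calX\ \text{ for all }v\in\dom h.
\end{equation}
In \cite{PRS23}, it is specified by $\dom H^{1/2}=\dom h$ and $h(x,v)=\ip{H^{1/2}x}{H^{1/2}v}_\calX$. This gives \eqref{eq:H}, since $H^{1/2}$ is self-adjoint.

A vector $w\in\calX$ is regarded as an element of $\calX_h^*$ whenever the functional $\ip w\cdot_\calX$ on $\dom h$ is bounded with respect to $\|\cdot\|_{\calX_h}$. The completion of the space of these vectors in the norm of $\calX_h^*$ is the space $\calX_{h-}$ of the quasi Gelfand triple $(\calX_{h-},\calX,\calX_h)$ used in \cite{PRS23}.

\begin{lem}[Energetic extension]\label{lem:riesz}
The operator $H$ has exactly one bounded extension $\wt H:\calX_h\to\calX_h^*$, namely $\wt H=\calR_{\calX_h}$. Moreover, $\calX_{h-}=\calX_h^*$.
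\end{lem}
\begin{proof}
By \eqref{eq:H}, $Hx=\calR_{\calX_h}x$ for $x\in\dom H$. Both claims thus follow if $\dom H$ is dense in $\calX_h$. Equip $\dom h$ with the inner product $h(\cdot,\cdot)+\ip\cdot\cdot_\calX$, and let $z\in\dom h$ be orthogonal to $\dom H$. The Riesz representation theorem provides $x\in\dom h$ with
\[
h(x,v)+\ip xv_\calX=\ip zv_\calX\quad\text{for all }v\in\dom h.
\]
Then $x\in\dom H$, and the choice $v=z$ gives $z=0$. So $\dom H$ is dense in $\dom h$ for a norm which dominates that of $\calX_h$, and hence it is dense in $\calX_h$.
\end{proof}

\section{Port-Hamiltonian system nodes}\label{sec:main}

From now on, $h$, $\calX_h$, $\calH$ and $\wt H$ are as in Section~\ref{sec:forms}, and $\calU$ is a Hilbert space.

\subsection{Dissipation nodes and the power balance}
The following two notions are those of \cite[Defs.~3.4 and 3.10]{PRS23}.

\begin{defn}[Dissipation node]\label{def:diss}
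Let $M=\sbvek{F\&G}{K\&L}:\calX_h^*\times\calU\supset\dom M\to\calX_h\times\calU^*$ be linear, and let $Fx'=F\&G\spvek{x'}0$ for all $x'$ with $\spvek{x'}0\in\dom M$. We call $M$ a {\em dissipation node} on $(\calX_h,\calU)$ if
\begin{enumerate}[(a)]
\item\label{diss1} $M$ and $F\&G$ are closed;
\item\label{diss2} each $u\in\calU$ is the second component of an element of $\dom M$;
\item\label{diss3} $M$ is dissipative;
\item\label{diss4} $\lambda\calR_{\calX_h}^{-1}-F$ has dense range for some $\lambda\in\C_+$.
\end{enumerate}
\end{defn}

\begin{defn}[Port-Hamiltonian system node]\label{def:ph}
The {\em port-Hamiltonian system node} belonging to $h$ and a dissipation node $M$ is
\[
S=\sbvek{A\&B}{C\&D}:=\begin{bmatrix}I_{\calX_h}&0\\0&-I_{\calU^*}\end{bmatrix}M\begin{bmatrix}\wt H&0\\0&I_\calU\end{bmatrix}.
\]
\end{defn}

For $\spvek xu\in\dom S$, the {\em dissipation rate} is the nonnegative number
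\[
d\spvek xu:=-\Re\left\langle M\spvek{\wt Hx}{u},\spvek{\wt Hx}{u}\right\rangle_{\calX_h\times\calU^*,\,\calX_h^*\times\calU}.
\]
If $S\spvek xu=\spvek fy$, then $M\spvek{\wt Hx}{u}=\spvek f{-y}$. Since $\wt H$ is the Riesz map, we arrive at the counterpart of \eqref{eq:powerfin}:
\begin{equation}\label{eq:power}
S\spvek xu=\spvek fy\quad\Longrightarrow\quad\Re\ip fx_{\calX_h}=\Re\ip yu_{\calU^*,\calU}-d\spvek xu.
\end{equation}

\subsection{Port-Hamiltonian systems}
The theorem follows by using \eqref{eq:power} three times: with $u=0$, with $f=sx$, and with $f=\dot x$.

\begin{thm}[Port-Hamiltonian system nodes {\cite[Thm.~3.11]{PRS23}}]\label{thm:main}
For $S$ as in Definition~\ref{def:ph}, the following statements hold.
\begin{enumerate}[(a)]
\item\label{main1} $S$ is a system node on $(\calU^*,\calX_h,\calU)$.
\item\label{main2} Its main operator $A=F\wt H$ generates a contractive semigroup on $\calX_h$.
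\item\label{main3} Its transfer function is defined on $\C_+$, and $\Re\ip{\calG(s)u}{u}_{\calU^*,\calU}\ge0$ for all $s\in\C_+$ and $u\in\calU$.
\item\label{main4} Let $T>0$. Every generalized trajectory $(y,x,u)$ on $[0,T]$ satisfies, for all $t\in[0,T]$,
\begin{equation}\label{eq:balance}
\begin{aligned}
\calH(x(t))-\calH(x(0))&=-\calD(t)+\Re\int_0^t\ip{y(\tau)}{u(\tau)}_{\calU^*,\calU}\dd\tau\\
&\le\Re\int_0^t\ip{y(\tau)}{u(\tau)}_{\calU^*,\calU}\dd\tau.
\end{aligned}
\end{equation}
Here $\calD(t)=\int_0^td\spvek{x(\tau)}{u(\tau)}\dd\tau$ for a classical trajectory. In general, $\calD(t)$ is the limit of these integrals along classical trajectories converging to $(y,x,u)$. This limit exists and does not depend on the approximating sequence.
\end{enumerate}
\end{thm}
\begin{proof}
\eqref{main1} and \eqref{main2}: As $\wt H$ is an isomorphism, properties \eqref{diss1} and \eqref{diss2} of $M$ in Definition~\ref{def:diss} turn into properties \eqref{node1} and \eqref{node2} of $S$ in Definition~\ref{def:node}. The operator $A$ is closed because $A\&B$ is closed, and it is dissipative by \eqref{eq:power} with $u=0$. Moreover, $\lambda-A=(\lambda\calR_{\calX_h}^{-1}-F)\wt H$ has dense range for some $\lambda\in\C_+$. Lemma~\ref{lem:gen} now gives both statements, together with $\C_+\subset\rho(A)$.

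\smallskip\noindent
\eqref{main3}: Let $s\in\C_+$ and $u\in\calU$. Choose $x_0$ with $\spvek{x_0}u\in\dom S$, and then $x_1\in\dom A$ with $(s-A)x_1=A\&B\spvek{x_0}u-sx_0$. For $x=x_0+x_1$, this means that $A\&B\spvek xu=sx$. By \eqref{eq:tf} and \eqref{eq:power},
\[
\Re\ip{\calG(s)u}{u}_{\calU^*,\calU}=\Re s\,\|x\|_{\calX_h}^2+d\spvek xu\ge0.
\]

\smallskip\noindent
\eqref{main4}: Along a classical trajectory, \eqref{eq:power} reads
\[
\tfrac{\rm d}{{\rm d}t}\calH(x)=\Re\ip{\dot x}{x}_{\calX_h}=\Re\ip yu_{\calU^*,\calU}-d\spvek xu.
\]
In particular, $d\spvek xu$ is continuous in time, and integration gives \eqref{eq:balance}. The remaining terms in \eqref{eq:balance} are continuous functions of $(y,x,u)$ in the topology of $L^2\times C\times L^2$. Hence the nonnegative dissipation integrals converge along every approximating sequence, and their limit is the number $\calD(t)\ge0$ determined by \eqref{eq:balance}.
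\end{proof}

\section{Application to generalized trajectories}\label{sec:rate}

In \cite{PRS23}, the term $\calD(t)$ is written as an integral for all generalized trajectories, and the proof passes to the limit as above. Some interpretation is unavoidable, since the integrand may be undefined at all times. Compare the following example with the shift on a bounded interval discussed by {\sc Philipp} \cite{Phi24}.

\begin{ex}[Left shift]
Let $h$ be the inner product of $\calX=L^2(0,\infty)$, let $\calU=\{0\}$, and let $Mx=x'$ on $W^{1,2}(0,\infty)$. For each $x_0\in\calX$, the function $x(t)=x_0(t+\cdot)$ is the state of a generalized trajectory, with $\calD(t)=\frac12\int_0^t|x_0(\tau)|^2\dd\tau$. For $x_0(\xi)=e^{-\lfloor\xi\rfloor}$, no state $x(t)$ belongs to $W^{1,2}(0,\infty)$.
\end{ex}

We show that the literal reading is nevertheless correct whenever it makes sense. The existence of a density is known from \cite{Phi24} for bounded control operators and from \cite{Rei25} for system nodes, and Step~1 below follows the Cauchy sequence argument of \cite{Phi24}. The density is identified pointwise in \cite{Phi24} when the control operator is bounded and the dissipation form is closable. Step~2 needs neither assumption. It compares the trajectory with a fixed element of the graph of $S$, a device from the theory of integral solutions of {\sc B\'enilan} \cite{Ben72}.

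We use Lebesgue's differentiation theorem \cite[Thm.~II.2.9]{DU77}: if $g$ is Bochner integrable on $[0,T]$, then $\frac1\varepsilon\int_t^{t+\varepsilon}g\dd\tau\to g(t)$ as $\varepsilon\searrow0$ for almost every $t$.

\begin{prop}[Dissipation rate of generalized trajectories]\label{prop:rate}
In the situation of Theorem~\ref{thm:main}\,\eqref{main4}, there is a nonnegative $w\in L^2([0,T])$ with $\calD(t)=\int_0^tw(\tau)^2\dd\tau$ for all $t\in[0,T]$, and
\[
w(t)^2=d\spvek{x(t)}{u(t)}\quad\text{for almost every $t$ with }\spvek{x(t)}{u(t)}\in\dom S.
\]
In particular, if $\spvek xu$ lies in $\dom S$ almost everywhere, then \eqref{eq:balance} holds with $\calD(t)=\int_0^td\spvek{x(\tau)}{u(\tau)}\dd\tau$.
\end{prop}
\begin{proof}
Since $d$ is a nonnegative quadratic form, $p=\sqrt d$ is a seminorm on $\dom S$. Thus $|p(z)-p(z')|^2\le d(z-z')$ for $z,z'\in\dom S$. Let $(y_n,x_n,u_n)$, $n\ge1$, be classical trajectories converging to $(y,x,u)$, and put $z_n=\spvek{x_n}{u_n}$.

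{\em Step~1: The density.} Applying \eqref{eq:balance} to the difference of two of these trajectories gives
\[
\int_0^T|p(z_n)-p(z_m)|^2\dd\tau\le\calH\big(x_n(0)-x_m(0)\big)+\|y_n-y_m\|_{L^2}\|u_n-u_m\|_{L^2}.
\]
So $p(z_n)$ converges in $L^2([0,T])$ to some $w\ge0$, and $\calD(t)=\int_0^tw^2\dd\tau$.

{\em Step~2: Its values.} For almost every $t\in(0,T)$, the conclusion of the differentiation theorem holds for each of the functions $w$, $w^2$, $x$, $u$, $y$ and $\ip yu$. Fix such a $t$, assume that $z_0=\spvek{x_0}{u_0}:=\spvek{x(t)}{u(t)}\in\dom S$, and let $Sz_0=\spvek{f_0}{y_0}$. By \eqref{eq:power}, applied to $z_n(\tau)-z_0$,
\[
|p(z_n)-p(z_0)|^2\le\Re\ip{y_n-y_0}{u_n-u_0}+\Re\ip{f_0}{x_n-x_0}-\tfrac{\rm d}{{\rm d}\tau}\calH(x_n-x_0).
\]
We integrate over $[t,t+\varepsilon]\subset[0,T]$. The last term contributes at most $\calH(x_n(t)-x_0)$, which tends to zero as $n\to\infty$. Therefore,
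\[
\int_t^{t+\varepsilon}|w-p(z_0)|^2\dd\tau\le\Re\int_t^{t+\varepsilon}\big(\ip{y-y_0}{u-u_0}+\ip{f_0}{x-x_0}\big)\dd\tau.
\]
Now expand the products, divide by $\varepsilon$, and let $\varepsilon\searrow0$. By the choice of $t$, each side tends to the value of its integrand at $t$. On the right, this value is zero. Hence $w(t)=p(z_0)$.
\end{proof}

\section{Summary}

The energetic extension of $H$ is the Riesz map, and so the dissipativity of $M$ is precisely the nonnegativity of $d$ in the power balance \eqref{eq:power}. Together with the classical construction of a contractive semigroup, three substitutions into this identity prove the main theorem of \cite{PRS23}. A fourth one identifies the dissipation rate along generalized trajectories.

\end{document}
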